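# Gauge theory structure and physical states of topological supergravity and non-critical superstrings

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the ghost system of $N$-extended topological supergravity, with its lowest commuting ghost inverted, can be mapped together with its string BRST charge to a chiral gauge theory of the finite-dimensional Poisson superalgebra $po(0|N)$. The map is exact at the quantum level for every $N$, and it reduces the physical spectrum to the cohomology of this superalgebra. For the $N=1$ and $N=2$ non-critical superstrings we determine which physical states are local in the supergravity fields. In the momentum sectors where such states can occur, one half of the spectrum is local for $N=1$, whereas for $N=2$ all states but three are.

---

The idea that string theory has a topological phase [1] has prompted many attempts to rewrite non-critical strings as topological field theories. In the bosonic case, the matter and Liouville fields can be combined into the commuting ghosts of topological gravity [2, 3, 4]. Ramallo, Roy and Sánchez de Santos [5] extended this construction to the $N=1$ and $N=2$ superstrings, whose superconformal generators then become those of topological supergravity [6]. They left open which physical states are local excitations of the supergravity fields.

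For the bosonic string the answer is known. The relevant complex is the semi-infinite Weil complex of the Virasoro algebra, whose cohomology was found by Feigin and Frenkel [7] and whose algebra structure was found by Linshaw [8]. Moreover, Ishikawa and Kato, and later Llatas and Roy, rewrote the bosonic BRST charge as that of a topological sigma model [9]. (The former authors also mention an earlier observation of this kind for the $\hat c=1$ fermionic string.) For $N=1$ the cohomology of the Fock spaces is known [10], but it does not by itself identify the local states. For $N=2$, the critical string and ground ring elements of the coset models were studied in [11].

This paper has two aims. The first is to obtain, for every $N$, an isomorphism of BRST complexes with a gauge theory, which for $N=0$ reduces to the map of [9]. The second is to use it to answer the question of [5] for both superstrings considered there. We work in the holomorphic Neveu–Schwarz sector, in the picture of the $SL(2)$-invariant vacuum. As in [5], matter is taken in the Coulomb gas representation, without a Felder reduction.

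Let us first describe the fields. Let $\theta_1,\dots,\theta_N$ be odd coordinates, and consider an even superfield $\mathbf C=\sum_I C_I\theta^I$ and an odd one $\mathbf c=\sum_I c_I\theta^I$, where $I\subset\{1,\dots,N\}$. Both $C_I$ and $c_I$ have conformal weight $|I|/2-1$. We call the lowest components $C$ and $c$. The superconformal bracket of two even superfields is

$$
[f,g]=(f-\tfrac12\theta_i\partial_if)\,\partial g-\partial f\,(g-\tfrac12\theta_i\partial_ig)+\{f,g\},\qquad \{f,g\}=\tfrac12\,\partial_if\,\partial_ig, \tag{1}
$$

and it extends to odd superfields by the sign rule. The Grassmann algebra with the bracket $\{\ ,\ \}$ is the Poisson superalgebra $\mathfrak a=po(0|N)$, of dimension $2^N$. The BRST variations are

$$
s\mathbf C=[\mathbf c,\mathbf C],\qquad s\mathbf c=\tfrac12[\mathbf c,\mathbf c]. \tag{2}
$$

We shall call $u^a=(C_I,c_I)$ the coordinates and their conjugates $p_a=(B_I,b_I)$ the momenta, with $p_a(z)u^b(w)\sim\delta_a^b/(z-w)$. The string BRST charge and the topological charge are

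$$
Q=\oint\sum_a :(su^a)\,p_a:\,,\qquad Q_s=\oint\sum_I C_I\,b_I . \tag{3}
$$

They anticommute, and $Q^2=0$ because the anomalies of the two sectors cancel. The ghost number counts $c_I$ minus $b_I$. The *charge* $m$ counts $C_I$ minus $B_I$, and it is preserved by $Q$.

Let $W$ be the algebra of local operators, that is, of normal-ordered polynomials in these fields and their derivatives. The coordinates have regular operator products among themselves, so we may also form $\hat V=W[C^{-1/2}]$ and its integer charge part $V=W[C^{-1}]$. We write $H(\,\cdot\,)$ for the cohomology of $Q$. For these algebras it is associative and graded commutative under the normal-ordered product [12].

For $N=1$ and $N=2$ our fields are those of [5], up to constant rescalings. Their eqs. (13), (14) and (40) show that $Q$ is the BRST charge of the superstring. In fact $V$ is the whole space of string operators built on the exponentials $C^m$, $m\in\mathbb Z$.

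To see this for $N=1$, recall that $C=e^{\vec\mu\cdot\vec\phi}$ in the notation of [5]. The products $\Gamma/C$, $C\mathcal B$, $\partial C/C$ and $CB$ successively give $\vec\mu\cdot\vec\psi$, $\vec\rho\cdot\vec\psi$, $\vec\mu\cdot\partial\vec\phi$ and $\vec\rho\cdot\partial\vec\phi$, which are all the matter and Liouville oscillators. For $N=2$ the same is true of $\partial C/C$, $\Gamma^\pm/C$, $\tilde C/C$, $C\tilde B$, $C\mathcal B^\pm$ and $CB$. In this case one must admit polynomials in the undifferentiated null scalar $C\tilde B$, as the bosonization of [5] itself requires. The bosonization is injective, because annihilation modes and powers of $C$ reduce any non-zero element of $V$ to the identity.

The question of [5] is therefore to find the image of $H(W)\to H(V)$. The states in this image will be called *local*.

Our first result is the following. *For every $N$, the algebra $\hat V$ is freely generated by $\mathfrak a$-valued coordinates $\mathbf A$ and $\boldsymbol\eta$, of weights $1$ and $0$, and their momenta $P_I$ and $\bar\eta_I$, with half-integer powers of $A_\emptyset=1/C$ allowed. In these variables*

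$$
s\mathbf A=\partial\boldsymbol\eta+\{\boldsymbol\eta,\mathbf A\},\qquad s\boldsymbol\eta=\tfrac12\{\boldsymbol\eta,\boldsymbol\eta\}, \tag{4}
$$

$$
Q=Q_g\equiv\oint\sum_I :\!\big[(sA_I)P_I+(s\eta_I)\bar\eta_I\big]\!:\,,\qquad Q_s=\oint\bar\eta_\emptyset . \tag{5}
$$

*Moreover, there is an isomorphism of algebras*

$$
H(\hat V)\cong H^*(\mathfrak a,S\mathfrak a)\otimes\Lambda[\alpha],\qquad \alpha=-sC/C . \tag{6}
$$

Here $S\mathfrak a$ is the symmetric algebra of the adjoint representation, so the ground ring of $\hat V$ is the ring of Casimir polynomials $(S\mathfrak a)^{\mathfrak a}$. The operator $Q_g$ is the BRST charge of a chiral BF theory with gauge field $\mathbf A$. It is nilpotent because the level of the currents $\partial P+\{\mathbf A,P\}$ is opposite to that of the ghosts.

We begin the proof with the classical change of variables, which is the familiar device of solving a constraint for the energy. Introduce an even variable $\varrho$ and odd variables $\xi_i$, and associate to each superfield $f$ the function

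$$
\hat f(z,\varrho,\xi)=\varrho\, f(z,\xi/\sqrt\varrho\,). \tag{7}
$$

Differentiating (7), one finds that $\widehat{[f,g]}=\partial_\varrho\hat f\,\partial\hat g-\partial\hat f\,\partial_\varrho\hat g+\{\hat f,\hat g\}$. We define $\mathbf A(z,\xi)$ and $\boldsymbol\eta(z,\xi)$ by

$$
\hat{\mathbf C}(z,\mathbf A,\xi)=1,\qquad \boldsymbol\eta=\hat{\mathbf c}(z,\mathbf A,\xi). \tag{8}
$$

These equations are solved order by order in $\xi$. For $I\neq\emptyset$ in the second formula, the result is

$$
A_\emptyset=1/C,\qquad A_I=-C^{|I|/2-2}C_I+\dots,\qquad \eta_I=C^{|I|/2-1}c_I+\dots \tag{9}
$$

The dots in $A_I$ involve only the $C_J$ with $J\subsetneq I$. Those in $\eta_I$ involve the $C_J$ and are linear in the $c_J$ with $J\subsetneq I$. Hence the transformation is invertible and contains no $z$-derivatives. Both $A_I$ and $\eta_I$ have charge $|I|/2-1$.

Let $\delta\mathbf C=[\epsilon,\mathbf C]$ with $\epsilon$ even, and put $\epsilon'=\hat\epsilon(z,\mathbf A,\xi)$. The first equation in (8) implies that, at $\varrho=\mathbf A$,

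$$
\partial\hat{\mathbf C}=-\partial\mathbf A\,\partial_\varrho\hat{\mathbf C},\qquad \partial_i\hat{\mathbf C}=-\partial_i\mathbf A\,\partial_\varrho\hat{\mathbf C},\qquad \delta\hat{\mathbf C}=-\delta\mathbf A\,\partial_\varrho\hat{\mathbf C}.
$$

Since $\partial_\varrho\hat{\mathbf C}$ is invertible and $\partial_i\mathbf A\,\partial_i\mathbf A=0$, we get

$$
\delta\mathbf A=\partial\hat\epsilon+\partial_\varrho\hat\epsilon\,\partial\mathbf A+\tfrac12\partial_i\hat\epsilon\,\partial_i\mathbf A=\partial\epsilon'+\{\epsilon',\mathbf A\}. \tag{10}
$$

This is the first equation in (4). For the second, set $r=s\boldsymbol\eta-\frac12\{\boldsymbol\eta,\boldsymbol\eta\}$. Then $s^2\mathbf A=0$ reads $\partial r+\{r,\mathbf A\}=0$. If $r$ were non-zero, $\partial r$ would contain a derivative of higher order than any in $\{r,\mathbf A\}$. Hence $r=0$.

Next we construct the new momenta, in the manner of [13]. By (9), the change of coordinates is a composition of three kinds of elementary steps, apart from constant factors.

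The first step is a rescaling $u\to C^ku$ of one coordinate $u\neq C$, whose momentum is $p$. It is accompanied by

$$
p\to C^{-k}p,\qquad B\to B-k\,\frac{:up:}{C}-\frac{k^2\ell}{2}\,\frac{\partial C}{C^2}, \tag{11}
$$

where $\ell=1$ for fermionic $u$ and $\ell=-1$ for bosonic $u$. The second step is the inversion $C\to1/C$, accompanied by

$$
B\to-:C^2B:-\,2\,\partial C . \tag{12}
$$

In the operator product of the new $B$ with itself, the double contractions give $k^2\ell/[C(z)C(w)(z-w)^2]$ in the first case and $-4C(z)C(w)/(z-w)^2$ in the second. These are cancelled by the terms containing $\partial C$. All other contractions are classical.

The third step is a shift $u^a\to u^a+h$ of one coordinate by a function of the others, with $p_b\to p_b-(\partial h/\partial u^b)\,p_a$ for $b\neq a$. It produces no double contractions. The shifts are applied in order of decreasing $|I|$, first to the $\eta_I$ and then to the $A_I$.

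Each step is invertible and preserves the canonical operator products. As a check, for $N=0$ this recipe gives $P=bcC-C^2B-\frac32\partial C$, which is the ground ring generator found in [4].

We must now show that $Q$ acquires no anomalous term. Let $\mathcal O\subset\hat V$ be the commutative subalgebra of operators without momenta. The new momenta are linear in the old ones up to elements of $\mathcal O$. Modulo total derivatives, the current of $Q-Q_g$ is therefore a sum of undifferentiated momenta with coefficients in $\mathcal O$, plus an element of $\mathcal O$. The coefficients vanish, because by (4) both charges act in the same way on the coordinates. Thus

$$
Q=Q_g+\oint\omega,\qquad \omega\in\mathcal O. \tag{13}
$$

Here $\omega$ has weight one, ghost number one and charge zero. It is also invariant under the reflections $\theta_i\to-\theta_i$, since all the steps above are covariant under them.

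We remove $\omega$ by the standard descent argument [14]. We shall use repeatedly the Poincaré lemma in the following form. An algebra freely generated by some variables and their $s$-variations has only the constants as cohomology, and each variable $v$ that is inverted adds a factor $\Lambda[sv/v]$.

By (4), we can replace $\partial^{k+1}\eta_I$ by $s\partial^kA_I$ as generators of $\mathcal O$. The undifferentiated $\eta_I$ form the cochain complex of $\mathfrak a$, and so

$$
H(\mathcal O)=H^*(\mathfrak a)\otimes\Lambda[\alpha], \tag{14}
$$

which lies entirely in weight zero.

There is no reflection-invariant class of charge zero in $H^2(\mathcal O)$. Indeed, $\alpha\eta_I$ has charge zero only if $|I|=2$, and then it is not invariant. The product $\eta_I\eta_J$ is invariant only if $I=J$. Charge zero then forces $|I|=2$, so that $\eta_I$ anticommutes and the product vanishes.

Now $Q^2=Q_g^2=0$ gives $\oint s\omega=0$. The variational derivatives of $s\omega$ therefore vanish. Since $s\omega$ is homogeneous of degree two in the ghosts, Euler's identity gives $s\omega=\partial\omega_2$. The operator $\omega_2$ is closed, invariant and of charge zero, whence $\omega_2=s\omega_1$. Then $\omega-\partial\omega_1$ is closed and of weight one, so by (14) it equals $s\omega_0$ for some $\omega_0\in\mathcal O$.

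Setting $R=\oint\omega_0$, we obtain $Q=e^{-R}Q_g\,e^{R}$. The derivation $R$ lowers the number of momenta, so $e^R$ is a well-defined automorphism, which fixes the coordinates. Absorbing it into the momenta gives $Q=Q_g$.

Finally, (8) shows that $Q_s\mathbf A=0$ and $Q_s\boldsymbol\eta=1$. The argument leading to (13) then proves the formula for $Q_s$ in (5), because $\mathcal O$ has no element of ghost number $-1$.

It remains to prove (6). The undifferentiated fields $\eta_I$ and $P_I$ have no contractions with one another. Their polynomials thus form a subcomplex of $\hat V$, which is the cochain complex $C^*(\mathfrak a,S\mathfrak a)$. Normal-ordered multiplication by the closed operator $\alpha$ extends this inclusion to a chain map from $C^*(\mathfrak a,S\mathfrak a)\otimes\Lambda[\alpha]$ to $\hat V$.

Filter both sides by the number of momenta. On the associated graded algebra only single contractions survive, and $s\bar\eta_I=\pm\partial P_I$ plus terms without derivatives. We may therefore take as free generators $\eta_I$, $P_I$ and the pairs $(\partial^kA_I,s\partial^kA_I)$ and $(\partial^k\bar\eta_I,s\partial^k\bar\eta_I)$, with $k\ge0$. By the Poincaré lemma, our map is an isomorphism in the cohomology of the graded complexes. The filtration is exhaustive and bounded below, so it is also an isomorphism in the full cohomology. This proves (6).

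We now turn to the local states, and take $N=1$ or $N=2$. Let $M=V/W$. There is a long exact sequence

$$
\dots\to H^n(W)\to H^n(V)\xrightarrow{\ \mathrm{Res}\ }H^n(M)\to H^{n+1}(W)\to\dots \tag{15}
$$

so that a state is local precisely when its residue vanishes.

To compute $H(M)$ we also invert the superghosts, which are $\gamma$ for $N=1$ and $\gamma_\pm$ for $N=2$. (A similar localization is used for the spinning particle in [15].) Let $\sigma_0$ stand for $\gamma^2$ or $\gamma_+\gamma_-$, respectively. Then $sc=c\partial c+\kappa\sigma_0$ with $\kappa\ne0$. The operator $h=c/(\kappa\sigma_0)$ satisfies $sh=1$, since the weight of $\sigma_0$ equals that of $c$ and the terms containing $c\partial c$ cancel. Consequently, $M[\sigma_0^{-1}]$ has no cohomology.

Let $\mathcal P$ be the quotient of $M[\sigma_0^{-1}]$ spanned by the monomials in which $C$ and every superghost have strictly negative powers. Since $\{Q,b_0\}=L_0$, where $b_0=\partial/\partial(\partial c)$ is the zero mode of $b$, only weight zero matters. All momenta have positive weight. The lowest weight in $\mathcal P$ is therefore zero, and it is attained by

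$$
\Pi=\frac{c\,\Gamma}{C\gamma}\quad(N=1),\qquad \Pi=\frac{c\,\Gamma_+\Gamma_-}{C\gamma_+\gamma_-}\quad(N=2). \tag{16}
$$

The weight zero subspace is $\mathbb C[\partial C]\otimes\Lambda[\partial c]\,\Pi$ for $N=1$, and $\mathbb C[\partial C,\tilde C]\otimes\Lambda[\partial c,\tilde c]\,\Pi$ for $N=2$.

On this subspace $Q$ anticommutes with $b_0$. For $N=2$ it also anticommutes with $\tilde b_0=\partial/\partial\tilde c$, because all the states are $U(1)$ neutral. A state of higher ghost number than $\Pi$ that is annihilated by these zero modes must vanish. By induction on the ghost number, $Q=0$ on the subspace, which thus equals $H(\mathcal P)$.

Let us consider first the $N=1$ superstring. After rescaling, we write $(\eta,g)$ for the components of $\boldsymbol\eta$, and $(x,\chi)$ for the momenta of $\mathbf A$. The fields $g$ and $x$ are commuting, and

$$
s\eta=g^2,\qquad s\chi=gx,\qquad sg=sx=0 . \tag{17}
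$$

The cocycles linear in $\eta$ and $\chi$ are the multiples of $E=x\eta-g\chi$, and $s(\eta\chi)=-gE$. Hence $H^*(\mathfrak a,S\mathfrak a)$ is spanned by $x^m$, $x^mE$ and $g$. The last class has charge $-1/2$, so

$$
H(V)=\mathbb C[x]\otimes\Lambda[E,\alpha], \tag{18}
$$

in agreement with the counting of discrete states in [10]. At each charge $m\ge0$ there are $1,2,1$ states of ghost numbers $0,1,2$. On the other hand, $H^{n}(M)\cong H^{n-1}(\mathcal P)$ has the basis $\Pi_m=(\partial C)^m\Pi$ and $\partial c\,\Pi_m$, which lie in $H^1(M)$ and $H^2(M)$ respectively.

We claim that Res is onto. First, $\alpha=s(h\alpha)$, and the part of $h\alpha$ with a pole in $C$ is a non-zero multiple of $\Pi$. Thus $\Pi_0$ is in the image.

To reach the other states, consider the charge current $j=\sum_I:C_IB_I:$. Its zero mode annihilates the BRST current, so skew-symmetry of the operator product gives $Qj=\partial y$. The operator $y\in W$ is closed, has weight and charge zero, is linear in the $c_I$ and contains no $b_I$.

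Any non-constant operator of charge zero made of the $C_I$ and $B_I$ has positive weight. Hence $b_1y=0$ and $b_0y$ is a constant. The anomaly of $j$ is $L_1j=3-2=1$, where the two terms come from the $(B,C)$ and $(\mathcal B,\Gamma)$ systems. Applying $b_1$ and $b_0$ to $Qj=\partial y$, we find

$$
b_0y=\tfrac12,\qquad b_{-1}y=j . \tag{19}
$$

The weight-preserving mode $y_0$ of $y$ therefore satisfies $\{b_0,y_0\}=j_0+\frac12$. Counting ghost number and charge in $H(\mathcal P)$, we obtain

$$
y_0\,\Pi_m=(m+\tfrac12)\,\partial c\,\Pi_m,\qquad Q_s\Pi_m=0,\qquad Q_s(\partial c\,\Pi_m)=\Pi_{m+1}. \tag{20}
$$

Both $y_0$ and $Q_s$ act on all our complexes and anticommute with $Q$, so they preserve the image of Res. This proves the claim.

By (15), $H(W)$ injects into $H(V)$, and it has one state of ghost number zero and one of ghost number one at each $m\geq0$. Eq. (20) also shows that $Q_sy$ acts non-trivially on $H(\mathcal P)$, so that it is a non-zero multiple of $x$ in cohomology. Since $Q_s\alpha=0$, the class $y$ has a non-zero component along $E$. We conclude that *for $N=1$ exactly one half of the states (18) are local, and*

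$$
H(W)=\mathbb C[x]\otimes\Lambda[y]. \tag{21}
$$

Let us now consider the $N=2$ superstring, for which $\mathfrak a=gl(1|1)$. We write $(\eta,g_\pm,t)$ for the components of $\boldsymbol\eta$ and $(x,\chi_\pm,X)$ for the momenta of $\mathbf A$. The commuting fields are $g_\pm$, $x$ and $X$. With a suitable normalization,

$$
\begin{aligned}
&s\eta=g_+g_-, && sg_\pm=\pm\, t\,g_\pm, && st=0,\\
&sx=0, && s\chi_\pm=g_\mp x\mp t\chi_\pm, && sX=g_+\chi_+-g_-\chi_- .
\end{aligned} \tag{22}
$$

The anticommutator of $s$ with $\partial/\partial t$ is the $U(1)$ charge, so we may restrict ourselves to neutral polynomials. On these $t$ decouples and contributes a factor $\Lambda[t]$.

Put $\sigma=g_+g_-$, $n_\pm=g_\pm\chi_\pm$ and $\nu=\chi_+\chi_-$. The neutral polynomials without $t$ and $\eta$ form a free $\mathbb C[\sigma,x,X]$-module with basis $1,\nu,n_+,n_-$. With a prime denoting $\partial/\partial X$, one has

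$$
s(f+l\nu)=(f'-xl)(n_+-n_-),\qquad s(k\,n_\pm)=\sigma w_k,\qquad w_k\equiv xk+k'\nu . \tag{23}
$$

The odd cocycles are the multiples of $n_+-n_-$, and all of them are exact. The even cocycles are sums of a polynomial in $\sigma$ and some $w_k$, and the even coboundaries are the $\sigma w_k$. The cohomology of this module is thus $\mathbb C[\sigma]\oplus\{w_k\}$, with $k\in\mathbb C[x,X]$.

Adding $\eta$, with $s\eta=\sigma$, leaves the cokernel and the kernel of multiplication by $\sigma$. The cokernel is spanned by $1$ and the $w_k$, while the kernel gives the cocycles

$$
E_k=\eta\,w_k-k\,n_- . \tag{24}
$$

All these classes have integer charge, so that

$$
H(V)=\big(\mathbb C\oplus\{w_k\}\oplus\{E_k\}\big)\otimes\Lambda[\alpha,t],\qquad k\in\mathbb C[x,X]. \tag{25}
$$

If $k$ has degree $m$ in $x$, then $E_k$ has charge $m$ and $w_k$ has charge $m+1$.

To find $H(M)$, we denote by a subscript $\pm$ the result of inverting $\gamma_\pm$ alone. There is an exact sequence

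$$
0\to M\to M_+\oplus M_-\to M[\sigma_0^{-1}]\to\mathcal P\to0,
$$

so we need the cohomology of $M_\pm$. Write each of the superfields $\Phi=\mathbf c,\mathbf C$ as $\Phi^{(0)}+\theta^-\Phi^{(1)}$, where $\Phi^{(0)}$ and $\Phi^{(1)}$ depend only on $\theta^+$. In particular $\mathbf c^{(0)}$ has components $(c,\gamma_+)$. Setting $\theta^-=0$ in (2) gives

$$
s\Phi^{(0)}=\kappa_\Phi\,\gamma_+\Phi^{(1)}+\dots,\qquad \kappa_\Phi\neq0. \tag{26}
$$

For $\Phi=\mathbf c$ the dots involve only $\mathbf c^{(0)}$. For $\Phi=\mathbf C$ they involve only $\mathbf c$ and $\mathbf C^{(0)}$.

In the graded algebra the momenta transform by the transposed rule. The variation of the momentum of $\Phi^{(1)}$ is a non-zero multiple of $\gamma_+$ times the momentum of $\Phi^{(0)}$, plus further terms. These terms contain only the momentum of $\Phi^{(1)}$ itself or, if $\Phi=\mathbf c$, the momenta of $\mathbf C$.

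Once $\gamma_+$ is inverted, we can thus take as free generators $\mathbf c^{(0)}$, $\mathbf C^{(0)}$, the momenta of $\mathbf C^{(1)}$ and $\mathbf c^{(1)}$, their $s$-variations, and all derivatives of these. Let $\lambda_\pm=s\gamma_\pm/\gamma_\pm$. The Poincaré lemma and the filtration argument used for (6) give $H(W_+)=\Lambda[\lambda_+]$ and $H(V_+)=\Lambda[\lambda_+,\alpha]$. The same holds with the opposite sign. Hence $H(M_\pm)$ has the basis $\alpha,\ \alpha\lambda_\pm$, both of charge zero.

In contrast, $H(\mathcal P)$ lies in charges $m\ge1$, since $\Pi$ now has charge one and ghost number $-1$. As $M[\sigma_0^{-1}]$ has no cohomology, we get

$$
H(M)_{0}=H(M_+)\oplus H(M_-),\qquad H^n(M)_m=H^{n-2}(\mathcal P)_m\quad(m\neq0). \tag{27}
$$

For $m\geq1$ the latter has dimensions $m,2m,m$ at $n=1,2,3$.

At charge zero, the residue of a class is thus determined by its images in $H(V_+)$ and $H(V_-)$. By (9), $g_\pm$ is proportional to $C^{-1/2}\gamma_\pm(1+\epsilon_\pm)$, where $\epsilon_\pm$ is a multiple of $c$. It follows that $g_\pm$ is invertible whenever $\gamma_\pm$ is. From (22) one gets $s(k\chi_\mp/g_\pm)=w_k$, and therefore

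$$
E_k=-s\Big(\frac{\eta\,k\chi_-}{g_+}\Big)=-s\Big(\frac{\eta\,k\chi_+}{g_-}-\int k\,dX\Big). \tag{28}
$$

So $E_k$ is exact in both $V_+$ and $V_-$. Consequently $\lambda E_k$ is local for all $k\in\mathbb C[X]$ and $\lambda\in\Lambda[\alpha,t]$.

The local states form a subalgebra which is preserved by $Q_s$. By (5), $Q_s$ annihilates $\alpha$ and $t$, and it maps $E_k$ to a non-zero multiple of $w_k$. Hence the states $\lambda w_k$ with $k\in\mathbb C[X]$ are also local, and in particular so is $x=w_1$. Multiplying by powers of $x$, we find that $\lambda E_k$ and $\lambda w_k$ are local for every $k\in\mathbb C[x,X]$.

Apart from the identity, only $\alpha$, $t$ and $\alpha t$ are left. In $H(V_\pm)$ one has $\pm t=sg_\pm/g_\pm=\lambda_\pm+\frac12\alpha$, so their residues are

$$
\alpha\mapsto(\alpha,\alpha),\qquad t\mapsto\tfrac12(\alpha,-\alpha),\qquad \alpha t\mapsto(\alpha\lambda_+,-\alpha\lambda_-). \tag{29}
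$$

These are linearly independent. We conclude that *for $N=2$ the local states are spanned by the identity and all the $\lambda w_k$ and $\lambda E_k$. They have codimension three in $H(V)$, with complement spanned by $\alpha$, $t$ and $\alpha t$.*

The sequence (15) also determines the classes of $H(W)$ that become trivial in the string. They form the cokernel of Res, with the ghost number raised by one. If $\tau$ counts the ghost number and $q$ the charge, (27) and (29) give for them the generating function

$$
\tau^3+\tau^2(1+\tau)^2\,\frac{q}{(1-q)^2}. \tag{30}
$$

This completes the computation of $H(W)$. As a check, (30) vanishes at $q=-\tau$. This is what one expects if $Q_s$ pairs these classes, given that the cohomology of $Q+Q_s$ reduces to the identity [7].

In particular, the ground rings of $W$ and $V$ coincide. Since $w_kw_l=w_{xkl}$, the map $w_k\mapsto xk$ identifies them with

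$$
H^0(W)=H^0(V)\cong\mathbb C\oplus x\,\mathbb C[x,X]. \tag{31}
$$

Unlike its $N=0$ and $N=1$ counterparts, this ring is not finitely generated.

To summarize, the correspondence of [5] between superconformal generators extends to an isomorphism of operator algebras once $C$ is inverted. For every $N$, the resulting BRST complex is that of a gauge theory of $po(0|N)$. For the two superstrings of [5] this has allowed us to find all the local physical states. The expectation that only a part of the spectrum is local is confirmed, although for $N=2$ just three states are missed at the momenta that the supergravity fields can carry. For $N\geq3$, eqs. (4)–(6) are statements about the supergravity ghost system. We have neither evaluated the cohomology of $po(0|N)$ in that range nor identified a matter and Liouville realization. These problems, together with the Ramond sector and the inclusion of screening operators, remain open here.
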